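\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\myparagraph}[1]{\smallskip \noindent {\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}

\begin{document}

\title{A Quadratic Gap for Partition Arguments in\\ Deterministic Multiparty Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ``Number in Hand'' model, the usual way to prove a lower bound
for $k$ players is a {\em partition argument}: split the players into
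two teams and analyze the resulting two-party problem. Draisma,
Kushilevitz and Weinreb showed that this can lose exponentially for
randomized and non-deterministic protocols, and asked how much it can
lose for deterministic protocols computing a total function.

We prove two gaps.\\
(i) For {\em deterministic} communication the loss can be quadratic.
For every fixed $k\ge3$ there is a total Boolean function on $n$-bit
inputs that requires $n-O(\sqrt n)$ bits, although $O(\sqrt n)$ bits
suffice as soon as any two players are merged. A larger gap would
separate communication complexity from the logarithm of tensor rank by
more than a square.\\
(ii) For {\em two-sided non-deterministic} communication, where both
values of the function must be certified, the loss can be cubic up to
logarithmic factors.

The first result comes from a general transformation, which turns a
two-party gap between unambiguous and co-non-deterministic
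communication into a gap between $k-1$ and $k$ players.
\end{abstract}

\section{Introduction}
\label{s:intro}

Players $P_1,\dots,P_k$ hold private inputs $x_1,\dots,x_k\in\bit^n$
and write bits on a common blackboard until the value
$f(x_1,\dots,x_k)$ is determined. For $k=2$ there is a rich supply of
lower bound methods~\cite{KN97}. To use them when $k>2$, one divides the
players into teams $A$ and $B$ and lets each team pool its inputs. This
gives a two-party function $f^{A,B}$ that is no harder than $f$. The
best deterministic bound that such a {\em partition argument} can give is
\[
 \ell(f)=\max_{A,B}D(f^{A,B})\le D(f).
\]

Draisma, Kushilevitz and Weinreb~\cite{DKW11} investigated how far such
bounds can be from the truth. They found exponential gaps for randomized
and for non-deterministic protocols. For deterministic protocols their
result is a conditional upper bound: if the log-rank conjecture holds for
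$k$-tensors with exponent $c$, then $D(f)=O(\ell(f)^c)$ for fixed $k$.
Their only deterministic gap is for relations, and they posed the
following problem for functions~\cite[Question~1]{DKW11}.

\myparagraph{Question:} For a fixed $k\ge3$ and a total function $f$,
how large can $D(f)$ be in terms of $\ell(f)$?

\smallskip

To our knowledge, no example in the literature excludes the answer
$D(f)=O(\ell(f))$.

\myparagraph{Our Results:} We show that $D(f)$ can be
$\Omega(\ell(f)^2)$, with no logarithmic loss (Section~\ref{s:det}).
Specifically, for every fixed $k\ge3$ we construct a total function with
\[
 \ell(f)=O(\sqrt n)\qquad\text{and}\qquad D(f)\ge n-O(\sqrt n).
\]
Both sides hold in a stronger form. The two-party protocols are one-way,
and the lower bound applies even to certifying that $f=0$. Moreover, the
complexity drops to $O(\sqrt n)$ when just two of the $k$ players are
merged, whichever two they are. Hence partitions into $3,4,\dots,k-1$
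teams do no better than partitions into two.

If the $k$-party log-rank conjecture holds with exponent $2$, then our
bound matches that of~\cite{DKW11} and the answer to the question is
$\Theta(\ell^2)$. The quadratic gap is also optimal, unconditionally,
among functions whose $1$-inputs can be partitioned into $2^{O(\ell)}$
boxes. We do not prove a quadratic upper bound for all functions, so we
do not determine the maximal gap in general
(Subsection~\ref{ss:limits}).

We then consider the measure $N(f)$, the logarithm of the number of
monochromatic boxes needed to cover all the inputs. The exponential
non-deterministic gap of~\cite{DKW11} concerns the $1$-inputs only. It
gives no gap for $N$, since each induced function there contains
non-equality, whose $0$-inputs are hard to cover. We construct a
three-party function with $N(f)=\Omega(n)$ whose induced functions all
have $N=O(n^{1/3}\log^{2/3}n)$ (Section~\ref{s:nd}).

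\myparagraph{Related work:} Gavinsky~\cite{Gav23} proved that the
deterministic gap is at most polynomial in a three-party model where two
players interact and the third only listens and answers. Since our
two-party protocols are one-way, Theorem~\ref{t:main} shows that the gap
in his model is at least quadratic. The log-rank conjecture for tensors
is discussed further in~\cite{HLS25}.

Our starting point is the two-party clique versus independent set
problem of Yannakakis~\cite{Yan91}. G\"o\"os, Pitassi and
Watson~\cite{GPW18} proved a nearly quadratic deterministic lower bound
for it. G\"o\"os~\cite{Goos15} proved the first superlinear
co-non-deterministic bound, Balodis et al.~\cite{BBGJK21} made it nearly
quadratic, and Pabbaraju~\cite{Pab26} removed the remaining logarithmic
factors. We use Pabbaraju's results as black boxes. They cannot be
transferred by letting two parties simulate the $k$ players, because
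all the two-party versions of our function are easy.

Several earlier ideas enter the constructions. Ben-David, Hatami and
Tal~\cite{BHT17} lowered the sensitivity of a Boolean function by
requiring three copies of the input to contain the same unambiguous
certificate. We place such copies on the pairs of players, and the
function of Section~\ref{s:nd} is a three-party lift of their
construction. Its analysis adapts the blockwise density method
of~\cite{GLMWZ16,Goos15}. The tables of Section~\ref{s:det}, which are
addressed by a witness that is hard to find, resemble cheat
sheets~\cite{ABK16,ABB16}. Finally, Lemma~\ref{l:short} is a simple
instance of hardness condensation. General results of that kind are due
to Hrube\v{s}~\cite{Hru24} and Mackenzie~\cite{Mac26}; the latter also
treats several players.

\section{Preliminaries}
\label{s:prel}

\myparagraph{Notation.} We write $[k]=\{1,\dots,k\}$. Logarithms are
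binary unless a base is shown. All input sets are finite, and all
functions are total.

\myparagraph{$k$-Party Communication Complexity.} For
$f:X_1\times\dots\times X_k\to\bit$, let $D(f)$ be the least worst-case
length of a deterministic blackboard protocol whose transcript
determines $f$. For a pair $e=\{i,j\}$, let $f^{e}$ be the
$(k-1)$-party function in which one player holds both $x_i$ and $x_j$.
If $k\ge3$, every partition has a team with at least two members, so
$\ell(f)\le\max_e D(f^e)$.

\myparagraph{Non-Deterministic Communication Complexity.} A {\em box}
is a set $Q=Q_1\times\dots\times Q_k$ with $Q_i\subseteq X_i$; for $k=2$
it is a {\em rectangle}. It is a {\em $b$-box} if $f$ equals $b$ on all
of it. Let $C^b(f)$ be the least number of $b$-boxes that cover
$f^{-1}(b)$, and put
\[
 N^b(f)=\log C^b(f),\qquad N(f)=\log\bigl(C^0(f)+C^1(f)\bigr).
\]
Then $N^b(f)\le N(f)\le D(f)$. If some distribution on $f^{-1}(0)$ gives
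every $0$-box measure at most $2^{-L}$, then $N^0(f)\ge L$.

\myparagraph{Unambiguous Certificates.} A DNF is {\em unambiguous} if no
assignment satisfies two of its terms. We assume that every term is
satisfiable. We need the following two results.

\begin{theorem}[{\cite[Theorem~2 and Corollary~4.1]{Pab26}}]
\label{t:cis}
For every sufficiently large $r$ there is a two-party Boolean function
$h$ whose $1$-inputs can be partitioned into $2^{O(r)}$ rectangles and
which has $N^0(h)=\Omega(r^2)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{Pab26}}]
\label{t:dnf}
For every $r\ge2$ there are an unambiguous DNF $H$ of width $O(r)$ on
$r^2$ variables and an assignment $z$ with $H(z)=0$, such that any set of
variables whose values in $z$ force $H=0$ has size $\Omega(r^2)$.
\end{theorem}

\myparagraph{Two Standard Lemmas.} The first is the greedy covering
bound, as in~\cite{Lov75}.

\begin{lemma}
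\label{l:mu}
Suppose that $h:U\times V\to\bit$ has a $0$-input and that $h^{-1}(1)$
is a union of $W\ge1$ rectangles $U_a\times V_a$. Then some distribution
$\mu$ on $h^{-1}(0)$ gives every $0$-rectangle measure at most
$\rho=3W/C^0(h)$.
\end{lemma}

\begin{proof}
Assume $\rho<1$, as otherwise there is nothing to prove. The row of $u$
is determined by the set $\{a:u\in U_a\}$, and similarly for columns.
Deleting repeated rows and columns does not change $C^0(h)$, so we may
assume $|U\times V|\le4^W$. If the lemma fails, every non-empty set of
$0$-inputs has more than a $\rho$ fraction of its elements in one
$0$-rectangle. Choosing rectangles greedily gives
$C^0(h)\le1+(W\ln4)/\rho<3W/\rho$, a contradiction.
\end{proof}

The second is a form of Lindsey's lemma (cf.~\cite{CG88}).

\begin{lemma}
\label{l:ip}
Let $\F$ be a field of size $q$, and let $S,T\subseteq\F^4$ have at
least $q^3$ elements each. Then for every $\lambda\in\F$ there are
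$y\in S$ and $y'\in T$ with $\ip{y,y'}=\lambda$.
\end{lemma}

\begin{proof}
For a non-trivial additive character $\chi$ of $\F$, the matrix
$(\chi(\ip{y,y'}))_{y,y'}$ has orthogonal rows of length $q^2$. Its sum
over $S\times T$ therefore has absolute value at most
$q^2\sqrt{|S||T|}\le|S||T|/q$. By Fourier inversion, the number of pairs
with inner product $\lambda$ is at least
$\frac{|S||T|}{q}\bigl(1-\frac{q-1}{q}\bigr)>0$.
\end{proof}

\section{The Deterministic Case}
\label{s:det}

This section proves our main theorem.

\begin{theorem}
\label{t:main}
Fix $k\ge3$. For every $n$ there is a function $f:(\bit^n)^k\to\bit$
with
\[
 D(f)\ge N^0(f)\ge n-O(\sqrt n)
\]
such that $D(f^e)=O(\sqrt n)$ for every pair $e$ of players. Moreover,
every $f^{A,B}$ has a protocol in which one team sends a single message
of $O(\sqrt n)$ bits and the other announces the value. The implied
constants depend only on $k$.
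\end{theorem}

The leading term $n$ is best possible for a function with this merging
property. Indeed, $P_1$ can always broadcast its input, so
$D(f)\le n+D(f^{\{1,2\}})$.

We obtain Theorem~\ref{t:main} from the following transformation.

\begin{theorem}
\label{t:transfer}
Let $k\ge3$, $m=\binom k2$, and let $s\ge4$ be an integer. Suppose that
$h:U\times V\to\bit$ has a $0$-input and that its $1$-inputs can be
partitioned into at most $2^s$ rectangles. Then there is a $k$-party
Boolean function $F$ with the following properties.
\begin{enumerate}
\item[(a)] $D(F^e)\le9m^2s$ for every pair $e$. Every $F^{A,B}$ has a
protocol within the same bound in which one team sends a single message
and the other announces the value.
\item[(b)] The $1$-inputs of $F$ can be partitioned into at most
$2^{9m^2s}$ boxes.
\item[(c)] Some distribution on $F^{-1}(0)$ gives every $0$-box measure
at most $2^{-L}$, where $L=\frac12N^0(h)-(m+1)s$.
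\end{enumerate}
\end{theorem}

We define $F$ and prove (a) and (b) in Subsection~\ref{ss:constr}, and we
prove (c) in Subsection~\ref{ss:lower}. The inputs of $F$ are very long;
Subsection~\ref{ss:short} shortens them.

\subsection{The Construction}
\label{ss:constr}

Put $W=2^s$, and let $U_a\times V_a$, $a\in[W]$, be disjoint rectangles,
possibly empty, whose union is $h^{-1}(1)$. If $(u,v)\in U_a\times V_a$,
we call $a$ the {\em witness} of $(u,v)$. An input has at most one
witness.

Every pair of players will share its own instance of $h$, together with
a table that has one entry for each possible witness. The entry of the
true witness is supposed to list the witnesses of all the instances. Two
merged players can read this list, and it is cheap to check. The tables
also serve the lower bound: as long as each instance has some witness
left whose entry is not too constrained, the entries can be filled in to
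make these witnesses consistent.

Let $\mathcal P$ be the set of all $m$ pairs of players. Let $\F$ be the
field of size $q=W^m$, and identify $\F$ with $[W]^{\mathcal P}$ by a
fixed bijection. Thus $\lambda\in\F$ has coordinates $\lambda_e\in[W]$
for $e\in\mathcal P$. Let $\Theta$ be the set of all maps $[W]\to\F^4$.

For each pair $e=\{i,j\}$ with $i<j$, player $P_i$ receives a {\em share}
$(u_e,\sigma_e)\in U\times\Theta$ and player $P_j$ receives a share
$(v_e,\tau_e)\in V\times\Theta$. The input of a player consists of its
$k-1$ shares, which are arbitrary.

\begin{definition}[The Function $F$]
A pair $e$ \emph{reports} $(a,\lambda)\in[W]\times\F$ if $(u_e,v_e)$ has
witness $a$ and $\ip{\sigma_e(a),\tau_e(a)}=\lambda$. We set $F=1$ if
there is a $\lambda\in\F$ such that every pair $e\in\mathcal P$ reports
$(\lambda_e,\lambda)$, and $F=0$ otherwise.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:transfer}, parts (a) and (b)]
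Suppose that the players of $e$ are merged. They first announce whether
$(u_e,v_e)$ has a witness. If it has none, then $F=0$. Otherwise $e$ has
a unique report $(a,\lambda)$, and they broadcast $\lambda$ using $ms$
bits. No other element of $\F$ can satisfy the definition of $F=1$.

Next, for every $e'\in\mathcal P$, the holders of its two shares announce
whether $u_{e'}\in U_{\lambda_{e'}}$ and whether
$v_{e'}\in V_{\lambda_{e'}}$, and they broadcast
$\sigma_{e'}(\lambda_{e'})$ and $\tau_{e'}(\lambda_{e'})$. This
determines $F$. Allowing one more bit for the answer, the cost is at most
\[
 2+ms+2m(4ms+1)\le9m^2s .
\]
Given a partition, choose $e$ inside one team. That team can send all of
its announcements at once, and the other team then knows $F$. This
proves (a).

A $1$-input determines $\lambda$ and the $2m$ vectors
$\sigma_e(\lambda_e),\tau_e(\lambda_e)$. The $1$-inputs with given values
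of these data form a box, since each remaining condition involves a
single share. There are at most $q^{1+8m}\le2^{9m^2s}$ such boxes, which
proves (b).
\end{proof}

\subsection{The Lower Bound}
\label{ss:lower}

Take $\mu$ and $\rho=3W/C^0(h)$ from Lemma~\ref{l:mu}. Let $\nu$ be the
distribution on the two shares $((u,\sigma),(v,\tau))$ of one pair in
which $(u,v)$ is drawn from $\mu$, and $\sigma,\tau$ are uniform in
$\Theta$, the three choices being independent. We first study a single
pair under $\nu$.

\begin{definition}[Open Witness]
A witness $a\in[W]$ is \emph{open} for a set $X\subseteq U\times\Theta$
if the set
\[
 S_a(X)=\{\sigma(a):(u,\sigma)\in X,\ u\in U_a\}
\]
has at least $q^3$ elements. For $Y\subseteq V\times\Theta$ the
definition is the same, with $V_a$ in place of $U_a$.
\end{definition}

If $a$ is open for both $X$ and $Y$, then by Lemma~\ref{l:ip} the
rectangle $X\times Y$ contains shares that report $(a,\lambda)$, for
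every $\lambda\in\F$. It will be important that openness is a condition
on each side separately.

\begin{lemma}
\label{l:open}
If no witness is open for both $X$ and $Y$, then
$\nu(X\times Y)\le2\sqrt\rho$.
\end{lemma}

\begin{proof}
Let $\delta=\nu(X\times Y)$ and assume $\delta>0$. Let $\alpha(u)$ be the
fraction of $\sigma\in\Theta$ with $(u,\sigma)\in X$, and define
$\beta(v)$ from $Y$ in the same way. Put
\[
 U^*=\{u:\alpha(u)\ge\delta/2\},\qquad V^*=\{v:\beta(v)\ge\delta/2\}.
\]
We have $\delta=\E_\mu[\alpha(u)\beta(v)]$, and the product is less than
$\delta/2$ outside $U^*\times V^*$. Hence
\begin{equation}
\label{e:mass}
 \mu(U^*\times V^*)\ge\delta/2 .
\end{equation}
We now cover the $0$-inputs in $U^*\times V^*$ by few $0$-rectangles.
For $u\in U^*$ and $v\in V^*$ let
\begin{align*}
 \Delta(u)&=\{a:u\in U_a\text{ and $a$ is not open for }X\},\\
 \Gamma(v)&=\{a:v\in V_a\text{ and $a$ is not open for }Y\}.
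\end{align*}
If $(u,\sigma)\in X$ and $a\in\Delta(u)$, then $\sigma(a)$ lies in
$S_a(X)$, which is less than a $1/q$ fraction of $\F^4$. Consequently
$\delta/2\le\alpha(u)\le q^{-|\Delta(u)|}$. Thus $|\Delta(u)|\le t$,
where $t=\log_q(2/\delta)$, and likewise $|\Gamma(v)|\le t$. Since
$(W+1)^2\le W^3\le q$, the number of pairs $(\Delta,\Gamma)$ of subsets
of $[W]$ of size at most $t$ is at most
\[
 (W+1)^{2t}\le q^t=2/\delta .
\]
For each such pair, let $R_{\Delta,\Gamma}$ be the rectangle
\[
 \Bigl\{u\in U^*:\Delta(u)=\Delta,\ u\notin\bigcup_{a\in\Gamma}U_a\Bigr\}
 \times
 \Bigl\{v\in V^*:\Gamma(v)=\Gamma,\ v\notin\bigcup_{a\in\Delta}V_a\Bigr\}.
\]

This is a $0$-rectangle of $h$. Indeed, suppose that
$(u,v)\in R_{\Delta,\Gamma}$ has a witness $a$. If $a$ is not open for
$X$, then $a\in\Delta(u)=\Delta$, so $v\notin V_a$, a contradiction.
Otherwise $a$ is not open for $Y$, which is contradictory in the same
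way.

Every $0$-input $(u,v)\in U^*\times V^*$ lies in
$R_{\Delta(u),\Gamma(v)}$. For if $a\in\Gamma(v)$, then $v\in V_a$, and
$h(u,v)=0$ forces $u\notin U_a$; the condition on $v$ is symmetric.
Since $\mu$ is supported on $0$-inputs, \eqref{e:mass} now gives
$\delta/2\le(2/\delta)\rho$, that is, $\delta\le2\sqrt\rho$.
\end{proof}

In a box for $F$, a player can correlate its different shares, so the
box need not be a product over the pairs. We therefore eliminate the
pairs one at a time. For $\mathcal E\subseteq\mathcal P$, an {\em
$\mathcal E$-input} specifies only the shares of the pairs in
$\mathcal E$; a player who belongs to none of them holds the empty
tuple. Boxes of $\mathcal E$-inputs are still products over the $k$
players. Under the distribution $\nu^{\mathcal E}$, the pairs in
$\mathcal E$ draw their shares independently from $\nu$. Define
\[
 \theta_0=0,\qquad \theta_p=2\sqrt\rho+W\theta_{p-1}\quad(p\ge1).
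\]

\begin{lemma}
\label{l:elim}
Let $Q$ be a box of $\mathcal E$-inputs with
$\nu^{\mathcal E}(Q)>\theta_{|\mathcal E|}$. Then there are witnesses
$(a_e)_{e\in\mathcal E}$ with the following property. For every choice of
field elements $(\gamma^{(e)})_{e\in\mathcal E}$, the box $Q$ contains an
input on which each $e\in\mathcal E$ reports $(a_e,\gamma^{(e)})$.
\end{lemma}

\begin{proof}
We use induction on $p=|\mathcal E|$. For $p=0$ the claim is that a box
of positive measure is non-empty. For $p\ge1$, pick
$e=\{i,j\}\in\mathcal E$ with $i<j$, and let
$\mathcal E'=\mathcal E\setminus\{e\}$. For an $\mathcal E'$-input
$w=(w_1,\dots,w_k)$, let $X(w_i)$ be the set of shares for $e$ that
extend $w_i$ to an element of $Q_i$. Define $Y(w_j)$ from $Q_j$
similarly. For each $a\in[W]$, define a box $Q^a$ of
$\mathcal E'$-inputs by
\[
 Q^a_i=\{w_i:a\text{ is open for }X(w_i)\},\qquad
 Q^a_j=\{w_j:a\text{ is open for }Y(w_j)\},
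\]
and $Q^a_l=Q_l$ for $l\notin e$.

Suppose that $w$ lies in none of the boxes $Q^a$. Then either
$w_l\notin Q_l$ for some $l\notin e$, or no witness is open for both
$X(w_i)$ and $Y(w_j)$. The conditional probability of $Q$ given $w$ is
zero in the first case, and at most $2\sqrt\rho$ in the second, by
Lemma~\ref{l:open}. Hence
\[
 \theta_p<\nu^{\mathcal E}(Q)\le2\sqrt\rho+\sum_{a\in[W]}\nu^{\mathcal E'}(Q^a),
\]
and some $a$ has $\nu^{\mathcal E'}(Q^a)>\theta_{p-1}$. Set $a_e=a$, and
take the other witnesses from the induction hypothesis for $Q^a$.

Now let the field elements be given. There is a $w\in Q^a$ on which all
pairs in $\mathcal E'$ make the required reports. The witness $a$ is open
for $X(w_i)$ and for $Y(w_j)$, so by Lemma~\ref{l:ip} some shares in
$X(w_i)\times Y(w_j)$ report $(a,\gamma^{(e)})$. Adding them to $w$ gives
the required element of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}, part (c)]
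Under $\nu^{\mathcal P}$ no pair has a witness, so this distribution is
supported on $F^{-1}(0)$. Let $Q$ be a box of measure greater than
$\theta_m$, and take $(a_e)_{e\in\mathcal P}$ from Lemma~\ref{l:elim}.
Let $\lambda\in\F$ be the element with coordinates $\lambda_e=a_e$, and
choose $\gamma^{(e)}=\lambda$ for all $e$. The lemma gives an input in
$Q$ on which $F=1$. Every $0$-box therefore has measure at most
\[
 \theta_m\le2\sqrt\rho\,W^m=W^m\sqrt{\frac{12W}{C^0(h)}}
 \le\frac{W^{m+1}}{\sqrt{C^0(h)}}=2^{-L},
\]
where we used $W\ge16$.
\end{proof}

\subsection{Shortening the Inputs}
\label{ss:short}

A function with a small $1$-cover has few maximal $0$-boxes, so a small
random sample of inputs retains its hardness.

\begin{lemma}
\label{l:short}
Let $k\ge3$ and $F:X_1\times\dots\times X_k\to\bit$. Suppose that
$F^{-1}(1)$ is a union of $K\ge1$ boxes, and that a distribution $\pi$ on
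$F^{-1}(0)$ gives every $0$-box measure at most $2^{-n}$. Then there are
maps $\phi_i:\bit^n\to X_i$ such that the function
\[
 f(y_1,\dots,y_k)=F(\phi_1(y_1),\dots,\phi_k(y_k))
\]
has $N^0(f)\ge n-\log(kK)$.
\end{lemma}

\begin{proof}
Assign a coordinate $i\in[k]$ to each of the $K$ boxes, and delete from
each $X_i$ the $i$-th sides of the boxes assigned to $i$. What remains
is a $0$-box. This gives a family of at most $k^K$ $0$-boxes. Every
$0$-box is contained in a member of the family, because two disjoint
boxes are disjoint in some coordinate.

Draw points $x^y$, $y\in\bit^n$, independently from $\pi$, and put
$t=kK$. The probability that a given $0$-box contains $x^y$ for at least
$t$ indices $y$ is at most $\binom{2^n}{t}2^{-nt}\le1/t!$. Since
$t!\ge(k!)^K>k^K$, we can fix the points so that every $0$-box of $F$
contains $x^y$ for fewer than $t$ indices.

Let $\phi_i(y)$ be the $i$-th coordinate of $x^y$. All $2^n$ inputs
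$(y,\dots,y)$ are $0$-inputs of $f$. The image of a $0$-box of $f$ is a
$0$-box of $F$, so a $0$-box of $f$ contains fewer than $t$ of these
inputs. Thus $C^0(f)\ge2^n/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:transfer} to the function of Theorem~\ref{t:cis},
with $s=O(r)$. Then $L=\Omega(r^2)-O(mr)$, so some $r=O(\sqrt n)$ gives
$L\ge n$. By parts (b) and (c), Lemma~\ref{l:short} applies with
$K=2^{O(\sqrt n)}$ and yields $f$ with $N^0(f)\ge n-O(\sqrt n)$. Each
player can apply its map $\phi_i$ privately, so the protocols of part (a)
also compute $f$.
\end{proof}

\begin{remark}
Give $P_1$ one more bit and add it to the output modulo $2$. The new
function still satisfies Theorem~\ref{t:main}, and both $N^0$ and $N^1$
are now at least $n-O(\sqrt n)$.
\end{remark}

\begin{remark}
Theorem~\ref{t:transfer} does not use any particular $h$. With the
earlier function of~\cite{BBGJK21} in place of that of~\cite{Pab26}, it
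gives a quadratic gap up to polylogarithmic factors.
\end{remark}

\subsection{How Large Can the Gap Be?}
\label{ss:limits}

We first restate the bound in terms of $\ell$, uniformly in the number of
players.

\begin{corollary}
\label{c:gap}
There is an absolute constant $\kappa>0$ such that, for all $k\ge3$ and
all sufficiently large integers $\ell$, some $k$-party Boolean function
$f$ has $\ell(f)\le\ell$ and $D(f)\ge\kappa(\ell^2+k\ell)$.
\end{corollary}

\begin{proof}
The three-party function of Theorem~\ref{t:main}, with a suitable
$n=\Theta(\ell^2)$ and $k-3$ idle players, has $\ell(f)\le\ell$ and
$D(f)=\Omega(\ell^2)$. The second term comes from the familiar problem
of deciding whether $k$ vectors in $\F_2^{\ell-1}$ sum to zero. Each of
its partitions costs at most $\ell$ bits. Its non-empty $1$-boxes are
single points, so its complexity is at least $(k-1)(\ell-1)$. Take the
harder of the two functions.
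\end{proof}

The functions of Theorem~\ref{t:transfer} have a small partition of
their $1$-inputs. For such functions the argument of
Yannakakis~\cite{Yan91} extends to several players, and shows that our
gap has the largest possible order.

\begin{proposition}
\label{p:yan}
If the $1$-inputs of a $k$-party function $f$ are partitioned into
$K\ge2$ boxes, then $D(f)=O(k\log K\,(k+\log K))$. In particular,
$D(f)=O(\ell^2)$ when $k$ is fixed and $K=2^{O(\ell)}$.
\end{proposition}

\begin{proof}
The players maintain a list of $t$ boxes, which includes the box
containing the input if there is one. While $t\ge2$, each $P_i$ announces
whether there is a listed box $Q$ such that $x_i\in Q_i$ and $Q_i$ is
disjoint from the $i$-th sides of at least $(t-1)/k$ other listed boxes.
A box containing the input has this property for some $i$. So if no
player has such a box, then $f=0$. Otherwise the first player who has
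one names it, and the boxes disjoint from it in that coordinate are
removed. A round costs $O(k+\log K)$ bits and multiplies $t-1$ by at
most $1-1/k$. After $O(k\log K)$ rounds one box remains, and it is
checked with $k$ bits.
\end{proof}

\begin{remark}
Let $M_f$ be the tensor of values of $f$. It is shown in~\cite{DKW11}
that $\log\rank(M_f)\le(k-1)\ell(f)$. For fixed $k$, a family with
$D(f)=\omega(\ell(f)^2)$ would therefore satisfy
$D(f)=\omega(\log^2\rank(M_f))$. We know of no such family for any fixed
$k$; for matrices, the best published separation is
quadratic~\cite{GPW18,Pab26}. We leave open whether $D(f)=O(\ell(f)^2)$
holds for every three-party function.
\end{remark}

\section{The Two-Sided Non-Deterministic Case}
\label{s:nd}

For two-party functions, $D(g)=O(N(g)^2)$~\cite{AUY83}. For three
players we show that $N(f)$, and hence also $D(f)$, can be nearly the
cube of $\max_{A,B}N(f^{A,B})$.

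\begin{theorem}
\label{t:cubic}
For infinitely many $n$ there is a function $f:(\bit^n)^3\to\bit$ with
$N(f)\ge N^0(f)=\Omega(n)$, such that
$N(f^{A,B})=O(n^{1/3}\log^{2/3}n)$ for every partition $A,B$.
\end{theorem}

Take the DNF $H$ of Theorem~\ref{t:dnf}, and let $G$ be the disjunction
of $r$ copies of $H$ on disjoint sets of variables. Then $G$ is a DNF of
width $O(r)$ on $M=r^3$ variables. From now on, $z\in\bit^M$ denotes the
assignment of Theorem~\ref{t:dnf}, repeated in every copy. Forcing $G=0$
requires forcing each copy to $0$, so it takes $\Omega(r^3)$ of the
values of $z$.

Let $b=12\lceil\log(6M)\rceil$. For each of the three pairs $e$ of
players and each variable $v\in[M]$, each of the two players of $e$
receives a string in $\bit^b$. Let $g_e(v)$ be the inner product of these
two strings modulo $2$. This defines three assignments $g_e\in\bit^M$.
We set $f=1$ if and only if some term of $G$ is satisfied by all three of
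them. Each player holds $n=2bM=\Theta(r^3\log r)$ bits.

\begin{lemma}
\label{l:ndupper}
For every partition $A,B$ we have $N(f^{A,B})=O(r\log r)$.
\end{lemma}

\begin{proof}
To certify $f=1$, name a term and give the six strings of each of its
variables. This takes $O(r\log r)$ bits.

To certify $f=0$, let Alice play the two-member team $e$ and let Bob be
the third player. Alice knows $g_e$, which satisfies at most one term in
each copy of $H$. For each copy, the certificate does one of two things.
It may state that $g_e$ satisfies no term of the copy, which Alice
checks. Or it may name a variable $v$ and give Bob's two strings for $v$.
Bob then checks the strings. Alice checks that $g_e$ satisfies a term of
the copy in which $v$ occurs, and that the three inner products at $v$
are not all equal.

If the checks pass, no term of the copy is satisfied by all three
assignments. Conversely, when $f=0$, a term satisfied by $g_e$ is
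violated at some variable by another of the assignments, so a
certificate exists. Each certificate is accepted on a rectangle, and its
length is $O(r(b+\log M))=O(r\log r)$.
\end{proof}

Let $\pi$ be the uniform distribution on the inputs with $g_e=z$ for all
three pairs. It is supported on $f^{-1}(0)$, and the strings of different
variables are independent. Under $\pi$, any one string takes any given
value with probability at most $2^{1-b}$. Indeed, at least $2^{2b-1}$
pairs of strings have inner product $0$, and each string is the first
member of at most $2^b$ of them. For inner product $1$, the string is
uniform among the $2^b-1$ non-zero strings.

\begin{lemma}
\label{l:ndlower}
Every $0$-box $Q$ of $f$ has $\pi(Q)\le2^{-\Omega(br^3)}$.
\end{lemma}

\begin{proof}
Assume $\pi(Q)>0$. Consider a set $I\subseteq[M]$ and a setting $\alpha$
of all six strings of each variable in $I$, with $\pi(\alpha)>0$. Call
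$(I,\alpha)$ {\em heavy} if
\[
 \pi(Q\mid\alpha)\ge2^{b|I|/8}\,\pi(Q).
\]
The empty setting is heavy. Fix a heavy $(I,\alpha)$ with $|I|$ as large
as possible. Then $\pi(Q)\le2^{-b|I|/8}$, so it suffices to show that the
values of $z$ on $I$ force $G=0$.

Let $\xi$ be $\pi$ conditioned on $Q$ and $\alpha$. Let $J$ be a
non-empty set of variables disjoint from $I$, and let $\beta$ be a
setting of its strings with $\pi(\beta)>0$. The combined setting on
$I\cup J$ is not heavy, so
\[
 \xi(\beta)=\pi(\beta)\,\frac{\pi(Q\mid\alpha,\beta)}{\pi(Q\mid\alpha)}
 \le2^{b|J|/8}\,\pi(\beta).
\]
Now fix a pair $e$ and one of its players, and sum over the other five
strings of each variable in $J$. We find that, under $\xi$, this player's
strings for $e$ on $J$ take any given value with probability at most
\begin{equation}
\label{e:dense}
 2^{(b/8+1-b)|J|}\le2^{-3b|J|/4}.
\end{equation}

Draw $x_1,x_2,x_3$ {\em independently} from the three marginals of $\xi$.
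The resulting input lies in $Q$, because $Q$ is a box. It also agrees
with $\alpha$, so each $g_e$ agrees with $z$ on $I$. We claim that the
bits $g_e(v)$ with $v\notin I$ take every joint value with positive
probability.

Let $S$ be a non-empty set of indices $(e,v)$ with $v\notin I$. Choose
the pair $e=\{i,j\}$ for which $J=\{v:(e,v)\in S\}$ is largest, so that
$|J|\ge|S|/3$. Condition on the input of the third player. The bits of
the other two pairs are then functions of $x_i$ alone or of $x_j$ alone.
Hence the conditional expectation of
$(-1)^{\sum_{(e',v)\in S}g_{e'}(v)}$ has the form
\[
 \sum_{y,y'\in\bit^{b|J|}}\varphi(y)\,\psi(y')\,(-1)^{\ip{y,y'}}.
\]
Here $|\varphi(y)|$ is at most the probability that the strings of $P_i$
for $e$ on $J$ equal $y$, and similarly for $\psi$ and $P_j$. By
\eqref{e:dense}, both $\|\varphi\|_2^2$ and $\|\psi\|_2^2$ are at most
$2^{-3b|J|/4}$. The matrix $((-1)^{\ip{y,y'}})$ has operator norm
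$2^{b|J|/2}$. So the expectation has absolute value at most
\[
 2^{-b|J|/4}\le2^{-b|S|/12}\le(6M)^{-|S|},
\]
and the same bound holds without the conditioning. The sum of these
bounds over all non-empty $S$ is at most
$(1+\frac1{6M})^{3M}-1<1$. The claim follows by Fourier inversion.

If some term of $G$ were consistent with $z$ on $I$, the claim would give
an input in $Q$ on which all three assignments satisfy that term. This
is impossible, since $Q$ is a $0$-box. Thus the values of $z$ on $I$
force $G=0$, and $|I|=\Omega(r^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
Lemma~\ref{l:ndlower} gives $N^0(f)=\Omega(br^3)=\Omega(n)$. Since
$n=\Theta(r^3\log r)$, the bound $O(r\log r)$ of Lemma~\ref{l:ndupper} is
$O(n^{1/3}\log^{2/3}n)$.
\end{proof}

\end{document}
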